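# Pure point diffraction and regular model sets for arbitrary primitive substitution Delone sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Moody and Solomyak proved that a legal primitive lattice substitution system is pure point diffractive if and only if its colour classes are regular model sets. We prove this for every repetitive primitive substitution Delone multiset in $\mathbb R^d$, in an explicit cut and project scheme. We assume no lattice, no legality, no finite local complexity, and nothing about the expansion beyond expansiveness. It suffices that one colour class is pure point diffractive. The same conclusion holds for any single pure point weighting of the colours, even when the whole system has mixed spectrum. We also compute the Bragg part of the diffraction of every such multiset with the Meyer property. For a legal multiset, the proportion of the intensity of a colour class carried by Bragg peaks is $0$ or the reciprocal of an integer. A proportion above $1/2$ therefore already forces regular model sets, and this threshold is sharp.

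## 1. Introduction

### 1.1 Setting

A *substitution set* is a tuple $(\Lambda_1,\dots,\Lambda_m)$ of pairwise disjoint Delone sets in $\mathbb R^d$, with Delone union, such that
$$\Lambda_i=\bigsqcup_{j}\ \bigsqcup_{u\in D_{ij}}(Q\Lambda_j+u).\tag{1}$$
Here $Q$ is linear with all eigenvalues of modulus greater than $1$, the sets $D_{ij}$ are finite, and the matrix $S=(\#D_{ij})$ is primitive. We write $\Lambda$ both for the coloured set and for the union. Iterating (1) gives the same equations with $Q^n$ and sets $D^n_{ij}$ of cardinality $(S^n)_{ij}$.

The set $\Lambda$ is *legal* if each finite coloured subset lies in a translate of $(D^n_{ij})_{i\le m}$ for some $n,j$. It is *repetitive* if, for each ball $B$, the vectors $s$ with $(\Lambda_i-s)\cap B=\Lambda_i\cap B$ for all $i$ are relatively dense. Legal sets are repetitive and come from substitution tilings [LMS, Theorem 3.7 and Lemma 3.3]. We do not assume finite local complexity (FLC).

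A *cut and project scheme* consists of a subgroup $L\subset\mathbb R^d$, a locally compact abelian group $H$, and a homomorphism $L\to H$, $x\mapsto x^*$, with dense image, whose graph is a lattice in $\mathbb R^d\times H$. We normalise the Haar measure $\mu$ of $H$ so that this lattice has covolume $1$. Put $\Gamma(W)=\{x\in L:x^*\in W\}$. This is a *regular model set* if $W$ is relatively compact, has non-empty interior, and $\mu(\partial W)=0$.

A *weighting* is a non-zero function $w=\sum_iw_i1_{\Lambda_i}$ with $w_i\in\mathbb C$. We identify it with the measure $\sum_x w(x)\delta_x$, and write $\gamma_w$ for its autocorrelation and $\widehat\gamma_w$ for its diffraction. Densities and autocorrelations are taken along a fixed van Hove sequence $(F_n)$ and a fixed free ultrafilter. Thus they always exist, and they are the usual limits whenever those exist.

With $B_T=[-T,T)^d$, the *Bragg fraction* of $w$ is
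$$\beta(w)=\lim_{T\to\infty}\frac{(\widehat\gamma_w)_{\rm pp}(B_T)}{\widehat\gamma_w(B_T)}.$$
We will see that this limit exists. We write $\beta(\Lambda_i)=\beta(1_{\Lambda_i})$.

### 1.2 Previous results

Suppose that $\Lambda$ is legal and that its union is a lattice. Lee, Moody and Solomyak [LMS, Theorem 5.12] proved that five properties are equivalent: pure point diffraction, pure point dynamical spectrum, a density condition on almost periods, modular coincidence, and the regular model set property. In [LMS, §5.3] they asked whether repetitivity can replace legality. They also asked whether pure point diffraction and the regular model set property are equivalent for substitution Meyer sets. The main later results are as follows.

- For legal sets with FLC, pure point spectrum implies the Meyer property [LS08], and it is equivalent to being an inter-model set [L07]. The internal group in [L07] is abstract, and regularity is not obtained there.
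- For non-periodic substitution tilings with the Meyer property, regularity follows from Barge and Kellendonk [BKe] and the dynamical characterisation of model sets [BLM]; see [ABKL]. The internal group is again abstract. A repetitive non-legal set with FLC can be recoded as a self-affine tiling [So05], at the cost of changing the substitution.
- Regular model sets with an explicit internal group, Euclidean times profinite, were obtained in [LAL, L22]. There $Q$ is diagonalisable and its eigenvalues are algebraic conjugates of equal multiplicity. For $d=1$ see [BKw, Si].
- For substitution tilings without FLC, pure point spectrum implies the Meyer property, provided that the eigenvalues of $Q$ are algebraic integers [LS19].
- For Pisot–Vijayaraghavan inflations with mixed spectrum, the Bragg part is described by weighted model sets in [BG, BS].

### 1.3 The canonical scheme

Let $L$ be the group generated by $\Lambda$. Let $L_0\subset L$ be the group generated by all the sets $D^n_{ij}-D^n_{ij}$, whose elements we call *legal return vectors*. The group $L_0$ spans $\mathbb R^d$, and $QL_0\subset L_0$ (§2.2).

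If $L_0$ is finitely generated, put $V=L_0\otimes\mathbb R$. Let $M$ be the map induced by $Q$ on $V$, let $\pi:V\to\mathbb R^d$ be the natural surjection, and put $K=\ker\pi$.

**Definition.** $\Lambda$ is *of Pisot type* if $L_0$ is finitely generated and all eigenvalues of $M|_K$ have modulus less than $1$.

In that case $V=V^u\oplus K$, where $V^u$ is the expanding subspace of $M$. Let $\mathrm{pr}:V\to K$ be the corresponding projection, and put
$$H_0=K\times\varprojlim L_0/Q^nL_0,\qquad x^*=\bigl(\mathrm{pr}\,x,\ (x \bmod Q^nL_0)_n\bigr)\quad(x\in L_0).$$
To extend this to $L$, give $L$ the discrete topology, set
$$H=(H_0\times L)/\{(x^*,-x):x\in L_0\},$$
and let $x^*$ be the class of $(0,x)$. Then $H_0$ is an open subgroup of $H$, and $x^*\in H_0$ if and only if $x\in L_0$. By Lemma 4.1 this is a cut and project scheme. We call it the *canonical scheme*.

### 1.4 Results

**Theorem 1.** *Let $\Lambda$ be a repetitive substitution set and let $i$ be any one colour. The following are equivalent.*

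1. *$\Lambda_i$ has pure point diffraction.*
2. *The hull of the coloured set $\Lambda$, in the local rubber topology, is uniquely ergodic with pure point dynamical spectrum.*
3. *$\Lambda$ is of Pisot type, and $\operatorname{dens}(\Lambda_i\triangle(\Lambda_i+Q^nx))\to0$ for every $x\in L_0$.*
4. *$\Lambda$ is of Pisot type, and each non-empty intersection of $\Lambda_i$ with a coset of $L_0$ contains $\Gamma(U)$ for some non-empty open $U\subset H$.*
5. *$\Lambda$ is of Pisot type, and every $\Lambda_j$ is a regular model set in the canonical scheme.*

If the union $\Lambda$ is a lattice, then $K=0$, Pisot type is automatic, and $H=\varprojlim L/Q^nL_0$. If $\Lambda$ is also legal, then $L_0$ is the group $L'$ of [LMS], condition 4 is modular coincidence, and we recover their theorem.

Theorem 1 answers both questions quoted above. Repetitivity suffices once $L'$ is replaced by $L_0$ and coincidence is required in each coset. Both changes are necessary (§7). The Meyer hypothesis is not needed.

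**Theorem 2.** *Let $\Lambda$ be a repetitive substitution set. A weighting $w$ has pure point diffraction if and only if $\Lambda$ is of Pisot type and, for each non-zero value $c$ of $w$, the set $\{x:w(x)=c\}$ is a regular model set in the canonical scheme.*

In particular, every pure point diffractive union of colour classes is a regular model set, whatever the spectrum of the coloured system.

Put $e_\alpha(x)=\exp(2\pi\mathrm i\,\alpha\cdot x)$, and let $\|t\|$ be the distance from $t$ to $\mathbb Z$. Define
$$E=\Bigl\{\alpha\in\mathbb R^d:\ \sum_{n\ge0}\|\alpha\cdot Q^nx\|^2<\infty\ \text{ for all }x\in L_0\Bigr\}.$$
For $\Lambda$ of Pisot type, $E$ is exactly the set of $\alpha$ for which $e_\alpha(x)=\chi_\alpha(x^*)$ on $L$, with $\chi_\alpha$ a continuous character of $H$ (Lemma 4.1).

**Theorem 3.** *Let $\Lambda$ be repetitive and of Pisot type. There are compact sets $W_i\subset H$ with null boundary, a finite set $\Theta\subset H$, and integers $1\le n_\tau\le\kappa$ for $\tau\in\Theta$, such that for every weighting $w$*
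$$(\widehat\gamma_w)_{\rm pp}=\sum_{\alpha\in E}\Bigl|\int_Hr_w\overline{\chi_\alpha}\,d\mu\Bigr|^2\delta_\alpha,\qquad r_w=\sum_{i,\tau}\frac{n_\tau}{\kappa}\,w_i\,1_{W_i+\tau}.$$
*For every colour $i$,*
$$\beta(\Lambda_i)=\frac{\sum_\tau n_\tau^2}{\kappa\sum_\tau n_\tau}.$$
*If $\Lambda$ is legal, then $\beta(\Lambda_i)=1/\kappa$.*

These results rest on the following theorem, which does not need repetitivity.

**Theorem 4.** *Let $\Lambda$ be any substitution set.*

*(a) The Bragg peaks of some weighting span $\mathbb R^d$ if and only if $\Lambda$ is of Pisot type, and this holds if and only if $\Lambda$ is a Meyer set. Otherwise $\beta(w)=0$ for every weighting $w$.*

*(b) Suppose that $\Lambda$ is of Pisot type. There are an integer $\kappa\ge1$, finitely many closed sets $C_p=QC_p\subset\mathbb R^d$, and regular model sets $\Gamma(W_i^p)$ with the following property. For every weighting $w$, the pure point part of $\widehat\gamma_w$ is the diffraction of*
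$$w^\flat=\frac1\kappa\sum_{p,i}w_i\,1_{C_p\cap\Gamma(W_i^p)}.$$
*The following are equivalent: $w$ has pure point diffraction; $\beta(w)=1$; $w=w^\flat$ outside a set of density zero.*

**Corollary 5.** *For a legal substitution set, $\beta(\Lambda_i)\in\{0,1,\frac12,\frac13,\dots\}$. If $\beta(\Lambda_i)>\frac12$ for one colour, then every colour class is a regular model set.*

The new features are the removal of the hypotheses on $\Lambda$ and $Q$ listed in §1.2, the explicit scheme in this generality, the treatment of a single arbitrary weighting, and the threshold $1/2$. We make no claim about the Pisot substitution conjecture.

## 2. Tools

### 2.1 Standard facts on diffraction

A *comb* is a bounded function $v$ with uniformly discrete support, identified with $\sum_x v(x)\delta_x$. Put $\operatorname{dens}(v)=\lim\operatorname{vol}(F_n)^{-1}\sum_{x\in F_n}v(x)$. We say that $v$ has *uniform coefficient $b$ at $\alpha$* if
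$$\sum_{x\in z+B_T}v(x)\overline{e_\alpha(x)}=b\operatorname{vol}(B_T)+o(T^d)\quad\text{uniformly in }z.$$
We use the following facts [H, Sch, BL, Le].

**(D1)** The measure $\widehat\gamma_v$ is positive and translation bounded, and $\widehat\gamma_v(B_T)/\operatorname{vol}(B_T)\to\operatorname{dens}(|v|^2)$.

For the limit, take a smooth $\psi$ with $\psi(0)=1$ and support so small that $\psi\gamma_v=\operatorname{dens}(|v|^2)\delta_0$. Then $\widehat\psi*\widehat\gamma_v$ is the constant $\operatorname{dens}(|v|^2)$. Integrate it over $B_T$.

**(D2)** Let $\mathcal H$ be the Hilbert space obtained from the bounded uniformly continuous functions with the form $\lim\operatorname{vol}(F_n)^{-1}\int_{F_n}f\bar g$. Translations act unitarily and continuously on $\mathcal H$. For $\varphi\in C_c(\mathbb R^d)$, the spectral measure of $v*\varphi$ is $|\widehat\varphi|^2\widehat\gamma_v$.

**(D3)** If $v$ has uniform coefficient $b$ at $\alpha$, then $\widehat\gamma_v(\{\alpha\})=|b|^2$.

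Indeed, by the mean ergodic theorem, the projection of $v*\varphi$ to the $\alpha$-eigenspace is $b\widehat\varphi(\alpha)e_\alpha$.

**(D4)** In a cut and project scheme, let $W$ be relatively compact with null boundary. Then $1_{\Gamma(W)}$ is a pure point diffractive comb. If $e_\alpha(x)=\chi(x^*)$ on $L$ for a continuous character $\chi$ of $H$, its uniform coefficient at $\alpha$ is $\int_W\bar\chi\,d\mu$. At every other $\alpha$ its uniform coefficient is $0$.

We also use two parts of Meyer's theorem [M]. A relatively dense subset of a model set is a Meyer set. For a Meyer set $\Lambda$, the vectors $\alpha$ with $|e_\alpha-1|\le\frac12$ on $\Lambda$ are relatively dense.

### 2.2 Roots, sectors and tiles

Put $q=|\det Q|$ and $\Phi_{ij}=\{x\mapsto Qx+u:u\in D_{ij}\}$. We regard maps with different pairs $(i,j)$ as different. We have
$$D^{n+\ell}_{ij}=\bigsqcup_k\,(Q^nD^\ell_{kj}+D^n_{ik}),\tag{2}$$
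with unique representations. Hence, if $x$ is a legal return vector of level $n$, both $x$ and $Qx$ are legal return vectors of level $n+1$. So $QL_0\subset L_0$. It also follows that replacing the substitution by a power changes neither $L_0$, $E$, the canonical scheme, nor any condition in our theorems.

By (1), each point of $\Lambda_i$ equals $f(y)$ for a unique $j$, $f\in\Phi_{ij}$ and $y\in\Lambda_j$. We call $y$ its *parent*. Since $Q^{-1}$ contracts some norm, the ancestors of every point eventually stay in one fixed finite set, as in [LW].

Passing to a power, **we assume from now on that $S>0$ and that every periodic point of the parent map is fixed.** We call the finitely many fixed points *roots*. The *sector* $\Sigma^p$ is the coloured set of descendants of the root $p$. The sectors partition $\Lambda$, and each satisfies (1). If $p$ has colour $j$, then $\Sigma^p_i$ is the increasing union of the sets $Q^np+D^n_{ij}$.

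Let $A_j$ be the non-empty compact sets with $QA_j=\bigcup_i(D_{ij}+A_i)$. By [LW, Theorems 2.3, 2.4 and 5.5], the Perron–Frobenius eigenvalue of $S$ is $q$, and each $A_j$ has non-empty interior. Its boundary is null [LMS, Lemma 6.1]. These facts do not require FLC.

The row vector $a=(\operatorname{vol}A_j)_j$ satisfies $qa\le aS$, so $aS=qa$ by Perron–Frobenius. The unions defining the $A_j$, and their iterates, therefore have null overlaps. Put
$$C_p=\bigcup_i(\Sigma^p_i+A_i).$$
This set is closed and $QC_p=C_p$. For each $n$, it is the union, with null overlaps, of the *supertiles* $Q^n(y+A_j)$, where $j\le m$ and $y\in\Sigma^p_j$.

Given a root $p$, choose $c_i\in\Sigma^p_i$, and put $g_f=f(c_j)-c_i$ for $f\in\Phi_{ij}$. Any two points of $\Sigma_i^p$ differ by a legal return vector. Hence $\Sigma^p_i\subset c_i+L_0$, $g_f\in L_0$, and
$$f(c_j+x)=c_i+g_f+Qx.\tag{3}$$
Iterating (3) shows that $L_0$ is generated as a $\mathbb Z[Q]$-module by the finitely many $g_f$. The set $C_p$ contains arbitrarily large balls and lies within bounded distance of $L_0$. So $L_0$ spans $\mathbb R^d$.

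**Lemma 2.1.** *(a) For each $r$, the part of $z+B_T$ within distance $r$ of $\partial C_p$ has volume $o(T^d)$, uniformly in $z$.*

*(b) Suppose that, for every $j$ and uniformly in $y\in\Sigma_j^p$,*
$$q^{-n}\sum_{x\in Q^ny+D^n_{ij}}\overline{e_\alpha(x)}\longrightarrow b\,a_j.$$
*Then, uniformly in $z$,*
$$\sum_{x\in\Sigma^p_i\cap(z+B_T)}\overline{e_\alpha(x)}=b\operatorname{vol}\bigl(C_p\cap(z+B_T)\bigr)+o(T^d).\tag{4}$$

*Proof.* (a) The boundaries of the level-$n$ supertiles cover $\partial C_p$. Since $\partial A_j$ is compact and null, the $r$-neighbourhood of $Q^n\partial A_j$ has volume $o(q^n)$. For $T$ large in terms of $n$, only $O(T^dq^{-n})$ supertiles lie within distance $r$ of $z+B_T$. Let $T\to\infty$ and then $n\to\infty$.

(b) Fix $n$ for which the error in the hypothesis is at most $\varepsilon a_j$. The sets $Q^ny+D^n_{ij}$ partition $\Sigma^p_i$, and the corresponding supertiles have volume $q^na_j$. Sum over the $y$ with $Q^ny\in z+B_T$. The error in (4) is at most $\varepsilon\operatorname{vol}(B_T)+O_n(T^{d-1})$. ∎

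## 3. Bragg peaks force Pisot type

The next estimate is a matrix form of the classical Riesz product argument [Sa]. The usual eigenvalue condition [So97] says that $\|\alpha\cdot Q^nx\|\to0$. We need square summability, because it allows us to deduce algebraicity.

**Proposition 3.1.** *If $\alpha\notin E$, then (4) holds with $b=0$ for all $p$ and $i$. Hence the Bragg peaks of every weighting lie in $E$.*

*Proof.* The $x$ with $\sum_n\|\alpha\cdot Q^nx\|^2<\infty$ form a group. So the series diverges for some legal return vector $x$. By (2) and $S>0$, there are $\ell$ and $k_0$ such that $x\in D^\ell_{k_0j}-D^\ell_{k_0j}$ for every $j$. Put
$$G_n(\alpha)_{ij}=\sum_{u\in D^n_{ij}}\overline{e_\alpha(u)},\qquad \phi_n=\max_{i,j}\frac{|G_n(\alpha)_{ij}|}{q^na_j}.$$
By (2), $G_{n+s}(\alpha)=G_n(\alpha)\,G_s((Q^{\mathsf T})^n\alpha)$. Taking $s=1$ and using $aS=qa$ gives $\phi_{n+1}\le\phi_n$.

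Since $|1+e^{2\pi\mathrm it}|\le2-8\|t\|^2$, for every $j$ we have
$$\sum_ka_k\,\bigl|G_\ell((Q^{\mathsf T})^n\alpha)_{kj}\bigr|\le q^\ell a_j-8a_{k_0}\|\alpha\cdot Q^nx\|^2.$$
Thus $\phi_{n+\ell}\le(1-c\|\alpha\cdot Q^nx\|^2)\,\phi_n$ for some $c>0$. The series diverges along some residue class modulo $\ell$, so $\phi_n\to0$. Apply Lemma 2.1(b) and (D3). ∎

The following argument is Pisot's. The theorems of Kronecker and Fatou used in it can be found in [Sa, Chapter I].

**Lemma 3.2.** *Let $(u_n)$ be a real linear recurrent sequence with $u_n=k_n+\epsilon_n$, where $k_n\in\mathbb Z$ and $\sum\epsilon_n^2<\infty$. Then some monic integer polynomial in the shift annihilates $(k_n)$.*

*Proof.* Suppose that $u_n+p_1u_{n-1}+\dots+p_ru_{n-r}=0$ for $n\ge r$. Consider the Hankel matrix $(k_{i+j})_{0\le i,j\le N}$. Add to each column $j\ge r$ the combination $\sum_s p_s\cdot(\text{original column }j-s)$. Then do the same with the rows. The determinant does not change.

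Each entry with $\max(i,j)\ge r$ is now a combination, with bounded coefficients, of terms $\epsilon_{i+j-s}$ with $0\le s\le2r$. So the Euclidean norm of row $i$ is bounded and tends to $0$ as $i\to\infty$, uniformly in $N$. By Hadamard's inequality the determinants tend to $0$. They are integers, so they eventually vanish.

By Kronecker's theorem, $\sum k_nz^n$ is rational. By Fatou's lemma, it has a denominator in $\mathbb Z[z]$ with constant term $1$. The reversed denominator, multiplied by a suitable power of the variable, is the required polynomial. ∎

When $L_0$ is finitely generated, let $V^{\ge1}\subset V$ be the sum of the generalised eigenspaces of $M$ for eigenvalues of modulus at least $1$.

**Lemma 3.3.** *Suppose that $L_0$ is finitely generated and that $\|\alpha\cdot Q^nx\|\to0$ for all $x\in L_0$. For all large $n$,*
$$\alpha\cdot\pi(M^nv)=z_n(v)+\epsilon_n(v)\qquad(v\in V),$$
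*where the linear functional $z_n$ is integer valued on $L_0$, the functional $\epsilon_n$ vanishes on $V^{\ge1}$, and $\epsilon_n\to0$ exponentially.*

*Proof.* Define $z_n$ by rounding on a basis of $L_0$. Then $\epsilon_n\to0$. The functional $\epsilon_nM-\epsilon_{n+1}=z_{n+1}-z_nM$ is integer valued on $L_0$ and tends to $0$. So it vanishes for all $n\ge N$, for some $N$. Hence $\epsilon_NM^k=\epsilon_{N+k}\to0$. Thus $\epsilon_N$ lies in the contracting subspace of the transpose of $M$, which is the annihilator of $V^{\ge1}$. ∎

**Proposition 3.4.** *If $E$ spans $\mathbb R^d$, then $\Lambda$ is of Pisot type.*

*Proof.* Choose a basis $\mathcal B\subset E$ of $\mathbb R^d$. Apply Lemma 3.2 to the finitely many sequences $\alpha\cdot Q^ng_f$ with $\alpha\in\mathcal B$. Let $P$ be the product of the resulting polynomials. Then $\alpha\cdot Q^nP(Q)g_f\to0$ for all $\alpha\in\mathcal B$, so $Q^nP(Q)g_f\to0$. Since $Q$ is expansive, $P(Q)g_f=0$. As $P$ is monic with integer coefficients, $L_0$ is generated by the $Q^kg_f$ with $k<\deg P$.

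Now apply Lemma 3.3 to each $\alpha\in\mathcal B$, and choose $N$ so that its conclusion holds for $n\ge N$. Let $V_0$ be the common kernel of the resulting functionals $z_n$, $n\ge N$. Then $V_0\supset K\cap V^{\ge1}$. Since $V_0$ is a rational subspace, it is spanned by $V_0\cap L_0$.

For $x\in V_0\cap L_0$ and $\alpha\in\mathcal B$, we have $\alpha\cdot Q^nx=\epsilon_n(x)\to0$. Hence $x=0$. Therefore $V_0=0$, and so $K\cap V^{\ge1}=0$. ∎

## 4. The scheme and its windows

In this section $\Lambda$ is of Pisot type. Let $Q_*$ be the endomorphism of $H_0$ induced by $M$. It is continuous, injective and open, and $Q_*^n\to0$ uniformly on compact sets. For $x\in L$, we have $x^*\in Q_*^nH_0$ if and only if $x\in Q^nL_0$. The map $Q_*$ multiplies the measure of sets by
$$\frac{|\det (M|_K)|}{[L_0:QL_0]}=\frac{|\det (M|_K)|}{|\det M|}=\frac1q.$$

**Lemma 4.1.** *The canonical scheme is a cut and project scheme, and its star map is injective. A vector $\alpha$ lies in $E$ if and only if $e_\alpha(x)=\chi_\alpha(x^*)$ on $L$ for a continuous character $\chi_\alpha$ of $H$.*

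*Proof.* Since $H=L^*+H_0$, and $x^*\in H_0$ only for $x\in L_0$, it suffices to prove the first sentence for $L_0$ and $H_0$.

*Lattice.* The map $(\pi,\mathrm{pr})$ identifies $V$ with $\mathbb R^d\times K$. The group $L_0$ is a lattice in $V$, and the profinite factor is compact. So the graph is a lattice.

*Density.* Let $G$ be the closure of $\mathrm{pr}(L_0)$ in $K$. Its identity component $G_0$ is a linear subspace that is open in $G$, and $MG_0=G_0$. For $v\in G$ we have $M^nv\to0$, so $M^nv\in G_0$ for large $n$, and hence $v\in G_0$. As $G$ spans $K$, we get $G=K$. Therefore $\mathrm{pr}(x+Q^nL_0)$ is dense in $K$ for all $x\in L_0$ and all $n$. This says that $L_0^*$ is dense in $H_0$.

*Injectivity.* The kernel $N=V^u\cap\bigcap_nQ^nL_0$ satisfies $MN=N$. If $N\ne0$, then $M$ has determinant $\pm1$ on the span of $N$. This is impossible inside $V^u$.

*Characters.* If $\chi_\alpha$ exists, then $\|\alpha\cdot Q^nx\|\to0$ for $x\in L_0$. The convergence is exponential by Lemma 3.3, so $\alpha\in E$. Conversely, let $\alpha\in E$ and fix a large $n$. Lemma 3.3 gives
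$$\alpha\cdot y\equiv\epsilon_n(M^{-n}\mathrm{pr}\,y)\pmod 1\qquad(y\in Q^nL_0).$$
Since $Q_*^nH_0$ is open, the character $x^*\mapsto e_\alpha(x)$ is continuous on the dense subgroup $L^*$. It therefore extends to $H$. ∎

Fix an invariant metric on $H$. Let $W^p_i$ be the closure of $(\Sigma^p_i)^*$.

With the $c_i$ chosen in $\Sigma^p$, formula (3) shows that each $f\in\Phi_{ij}$ induces a map
$$f^*:c_j^*+H_0\to c_i^*+H_0,\qquad f^*(c_j^*+h)=c_i^*+g_f^*+Q_*h.$$
It satisfies $f^*(y^*)=f(y)^*$ for $y\in c_j+L_0$, so it depends only on $f$ and this coset. It is an open embedding and multiplies measure by $1/q$.

**Lemma 4.2.** *(a) The sets $W_i^p$ are compact, and*
$$W^p_i=\bigcup_j\bigcup_{f\in\Phi_{ij}}f^*(W^p_j).\tag{5}$$

*(b) Fix a root $o$ and put $W_i=W_i^o$. There are $\tau_p\in H$ with $W^p_i=W_i+\tau_p$ for all $i$. If $\tau_p-\tau_{p'}\in H_0$, then $\tau_p=\tau_{p'}$.*

*(c) Each $W_i$ is the closure of its interior and has null boundary. The union (5) and its iterates have null overlaps. The numbers $\mu_i=\mu(W_i)$ satisfy $\sum_jS_{ij}\mu_j=q\mu_i$.*

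*Proof.* (a) Let $p$ have colour $j$. Every point of $\Sigma^p_i$ has the form
$$c_i+Q^n(p-c_j)+\sum_{k<n}Q^kg_{f_k}.$$
Since $M|_K$ is contracting, the stars of these points lie in a compact set. Taking closures in (1) for $\Sigma^p$ gives (5).

Iterating (5) writes $W_i^p$ as a union of *level-$n$ pieces*. Exactly $(S^n)_{ik}$ of them are images of $W^p_k$; we say that these have *type* $k$. The diameters of the pieces tend to $0$ as $n\to\infty$.

Let $y\in\Sigma^p_j$, for any colour $j$. The set $(Q^ny+D^n_{ij})^*$ lies in $W_i^p$, and it meets every piece of level $n-1$ because $S>0$. So it converges to $W^p_i$ in the Hausdorff metric.

(b) Choose the $c_i$ in $\Sigma^o$. Let $p=f(p)$ with $f\in\Phi_{jj}$, and put $v_p=p-c_j$. Then $Qv_p=v_p-g_f$, so
$$Q^nv_p=v_p-\sum_{k<n}Q^kg_f\in v_p+L_0.$$
Hence $(Q^nv_p)^*$ converges to some $\tau_p\in v_p^*+H_0$. Take stars and Hausdorff limits in
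$$Q^np+D^n_{ij}=Q^nv_p+(Q^nc_j+D^n_{ij}).$$
This gives $W^p_i=W_i+\tau_p$. If $\tau_p-\tau_{p'}\in H_0$, then $v_p-v_{p'}\in L_0$, and so $\tau_p-\tau_{p'}=\lim Q_*^n(v_p-v_{p'})^*=0$.

(c) Let $U\subset H$ be non-empty, open and relatively compact. By (a), $\Gamma(U)-\Lambda$ is locally finite. Since $\Lambda$ is relatively dense, $\Gamma(U)\subset\Lambda+F$ for some finite $F\subset L$. Thus finitely many translates of the compact sets $W_i$ cover $U$, and one of them has interior. By (5) and $S>0$, all of them do. Every point of $W_i$ lies in arbitrarily small pieces, so $W_i$ is the closure of its interior.

The rest follows the argument of [LMS, Theorem 5.7]. By (5), $q\mu_i\le\sum_jS_{ij}\mu_j$. Multiplying by $a_i$ and summing shows that equality holds for each $i$. So the overlaps are null at every level.

Put $b_k=\mu(\partial W_k)$ and fix $j$. For some $n$, a level-$n$ piece of type $j$ lies in the interior of $W_1$. The set $\partial W_i$ is covered by the boundaries of those pieces that are not contained in the interior of $W_i$. Therefore
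$$b_i\le q^{-n}\Bigl(\sum_k(S^n)_{ik}b_k-\delta_{i1}b_j\Bigr).$$
Multiplying by $a_i$ and summing gives $b_j=0$. ∎

Define
$$\kappa=\sum_ia_i\mu_i.$$
This number plays the role of the coincidence rank of [BKw]. The next lemma is a version of the multiple tiling property of Rauzy fractals.

**Lemma 4.3.** *$\kappa$ is a positive integer.*

*Proof.* Choose the $c_i$ in $\Sigma^o$, and put $A_i'=A_i+c_i$ and $W_i'=W_i-c_i^*\subset H_0$. With null overlaps,
$$QA'_j=\bigcup_i\bigcup_{f\in\Phi_{ij}}(g_f+A_i'),\qquad W'_i=\bigcup_j\bigcup_{f\in\Phi_{ij}}(g_f^*+Q_*W_j').$$
On the compact group $\mathbb T=(\mathbb R^d\times H_0)/\{(x,x^*):x\in L_0\}$ define
$$N(t,h)=\sum_i\sum_{x\in L_0}1_{A_i'}(t-x)\,1_{W_i'}(x^*-h).$$
This function is bounded and integer valued, and its mean is $\kappa$.

Expand $1_{W_i'}$ in $N(Qt,Q_*h)$. The term belonging to $f$ vanishes unless $(x-g_f)^*\in Q_*H_0$, that is, unless $x=Qy+g_f$ with $y\in L_0$. So, almost everywhere,
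$$N(Qt,Q_*h)=\sum_j\sum_{y\in L_0}1_{W'_j}(y^*-h)\sum_i\sum_{f\in\Phi_{ij}}1_{g_f+A_i'}(Q(t-y))=N(t,h).$$

The image of $\mathbb R^d\times\{0\}$ is dense in $\mathbb T$. Hence the endomorphism induced by $(Q,Q_*)$ is onto and preserves Haar measure. Also, a character of $\mathbb T$ is determined by its restriction $e_\alpha$ to $\mathbb R^d$, and the endomorphism acts on characters by $\alpha\mapsto Q^{\mathsf T}\alpha$. Every non-trivial character thus has an infinite orbit.

The Fourier coefficients of $N$ are square summable and constant along these orbits. So $N$ is almost everywhere equal to its mean $\kappa$. ∎

**Lemma 4.4.** *For $\alpha\in E$, formula (4) holds with $b=\kappa^{-1}\int_{W_i^p}\overline{\chi_\alpha}\,d\mu$.*

*Proof.* By Perron–Frobenius, $q^{-n}(S^n)_{kj}\to\mu_ka_j/\kappa$. Fix $y\in\Sigma^p_j$ and a level-$\ell$ piece of $W_i^p$ of type $k$. Its measure is $q^{-\ell}\mu_k$.

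The points of $Q^ny+D^n_{ij}$ are the images of $y$ under the $n$-fold compositions leading from colour $j$ to colour $i$. Exactly $(S^{n-\ell})_{kj}$ of these compositions end with the $\ell$ maps that define our piece. The stars of the corresponding points lie in that piece, and
$$q^{-n}(S^{n-\ell})_{kj}\longrightarrow\frac{a_j}{\kappa}\,q^{-\ell}\mu_k.$$
The pieces have null overlaps, and the oscillation of $\chi_\alpha$ on them tends to $0$ as $\ell\to\infty$. Hence, uniformly in $y$,
$$q^{-n}\sum_{x\in Q^ny+D^n_{ij}}\overline{\chi_\alpha(x^*)}\longrightarrow\frac{a_j}\kappa\int_{W_i^p}\overline{\chi_\alpha}\,d\mu.$$
Apply Lemma 2.1(b). ∎

## 5. Proof of Theorem 4

**(a)** If the Bragg peaks of a weighting span $\mathbb R^d$, then $\Lambda$ is of Pisot type by Propositions 3.1 and 3.4. If $\Lambda$ is of Pisot type, it lies in a model set by Lemma 4.2, so it is a Meyer set.

If $\Lambda$ is a Meyer set, then $|e_\alpha-1|\le\frac12$ on $\Lambda$ for a relatively dense set of $\alpha$. For such an $\alpha$, and $\varphi$ with $\widehat\varphi(\alpha)\ne0$,
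$$\langle1_\Lambda*\varphi,e_\alpha\rangle_{\mathcal H}=\widehat\varphi(\alpha)\operatorname{dens}(1_\Lambda\overline{e_\alpha})\ne0.$$
By (D2), $\alpha$ is a Bragg peak of $1_\Lambda$. This proves the equivalences.

If these conditions fail, the atoms of $\widehat\gamma_w$ lie in a proper subspace. Their mass in $B_T$ is then $O(T^{d-1})$, by translation boundedness. Since $\operatorname{dens}(|w|^2)>0$, (D1) gives $\beta(w)=0$.

**(b)** As in [BS], we split $w$ into a pure point comb and a comb whose coefficients all vanish. All the functions below are supported in one model set, so they are combs.

Fix $\alpha$, $i$ and $p$, and let $b'$ be the uniform coefficient of $1_{\Gamma(W_i^p)}$ at $\alpha$. Divide $z+B_T$ into cubes of a fixed large size and a remainder of volume $O(T^{d-1})$. By Lemma 2.1(a), the cubes meeting $\partial C_p$ have total volume $o(T^d)$. Every other cube lies inside or outside $C_p$. Letting $T$, and then the size of the cubes, tend to infinity gives, uniformly in $z$,
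$$\sum_{x\in C_p\cap\Gamma(W_i^p)\cap(z+B_T)}\overline{e_\alpha(x)}=b'\operatorname{vol}\bigl(C_p\cap(z+B_T)\bigr)+o(T^d).$$

By (D4), Proposition 3.1, and Lemmas 4.1 and 4.4, formula (4) holds with $b=b'/\kappa$ for every $\alpha$. Summing over $p$ and $i$ shows that
$$w-w^\flat\ \text{ has uniform coefficient }0\text{ at every }\alpha.\tag{6}$$
By (D3), the diffraction of $w-w^\flat$ has no atoms.

Next we show that $w^\flat$ is pure point diffractive. Let $u$ be the convolution of the function $1_{C_p}$ with a continuous compactly supported function of integral $1$. Then $u=1_{C_p}$ outside a fixed-radius neighbourhood of $\partial C_p$. By Lemma 2.1(a), multiplication by $u$ is a bounded operator on $\mathcal H$ that commutes with translations. By the same lemma,
$$1_{C_p\cap\Gamma(W_i^p)}*\varphi=u\cdot(1_{\Gamma(W_i^p)}*\varphi)\quad\text{in }\mathcal H.$$
The right side lies in the pure point subspace by (D4). Hence so does $w^\flat*\varphi$.

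The pure point and continuous subspaces of $\mathcal H$ are orthogonal and invariant. So by (D2),
$$\widehat\gamma_w=\widehat\gamma_{w^\flat}+\widehat\gamma_{w-w^\flat}$$
is the decomposition into pure point and continuous parts. By (D1),
$$\beta(w)=\frac{\operatorname{dens}(|w^\flat|^2)}{\operatorname{dens}(|w|^2)}=1-\frac{\operatorname{dens}(|w-w^\flat|^2)}{\operatorname{dens}(|w|^2)}.\tag{7}$$

Pure point diffraction implies $\beta(w)=1$. The function $w-w^\flat$ takes finitely many values, so $\beta(w)=1$ holds exactly when its support has density zero. In that case $(w-w^\flat)*\varphi=0$ in $\mathcal H$, and $w$ is pure point diffractive. ∎

## 6. Repetitive sets

In Lemmas 6.1–6.3, $\Lambda$ is repetitive and of Pisot type. The first lemma uses the classical fact that uniform recurrence survives a product with a group rotation.

**Lemma 6.1.** *Let $B$ be a ball and $U$ a neighbourhood of $0$ in $H$. The vectors $s\in L$ with $s^*\in U$ and $(\Lambda_i-s)\cap B=\Lambda_i\cap B$ for all $i$ are relatively dense.*

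*Proof.* We may assume that $B$ meets $\Lambda$. Since $\Lambda$ is a Meyer set, it has FLC, and its hull $X$ is compact and minimal. Let $\mathbb R^d$ act diagonally on $X\times\mathbb T$, with $\mathbb T$ as in Lemma 4.3.

A minimal subset of $X\times\mathbb T$ projects onto $X$. After a translation in $\mathbb T$, which commutes with the action, it contains $(\Lambda,0)$. So $(\Lambda,0)$ returns to each of its neighbourhoods along a relatively dense set of vectors $t$.

Take the neighbourhood small and let $t$ be such a vector. By FLC, there is $s$ close to $t$ such that $\Lambda-s$ and $\Lambda$ agree on $B$, including colours. There is also $s'\in L_0$ close to $t$ with $s'^*$ close to $0$. Since $s\in\Lambda-\Lambda$, the element $(s-s')^*$ lies in a fixed compact set. The graph of the star map is a lattice and $s-s'$ is small, so $s=s'$. ∎

Put $\Theta=\{\tau_p\}$ and $\Lambda^\tau=\bigcup_{\tau_p=\tau}\Sigma^p$. Fix a colour $i$. By Lemma 4.2(b), the sets $W_i+\tau$, $\tau\in\Theta$, lie in distinct cosets of $H_0$. Hence **the sets $\Lambda_i^\tau$ are exactly the non-empty intersections of $\Lambda_i$ with cosets of $L_0$.**

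**Lemma 6.2.** *For each $\tau\in\Theta$ there is an integer $n_\tau\ge1$ such that*
$$\#\{p:\tau_p=\tau,\ t\in C_p\}=n_\tau\qquad\text{for all }t\notin\textstyle\bigcup_p\partial C_p.$$
*If $\Lambda$ is legal, then $\Theta$ has one element and $n_\tau=1$.*

*Proof.* The left side is $Q$-invariant, and it is locally constant outside the closed null set $\bigcup_p\partial C_p$. It therefore takes one value $n_\tau$ on arbitrarily large balls. Almost everywhere it equals
$$\nu(t)=\sum_i\#\{x\in\Lambda^\tau_i:t\in x+A_i\}.$$

Let $B$ be any ball. Apply Lemma 6.1 with $U=H_0$ and a sufficiently larger ball. Translation by $L_0$ preserves cosets, so we obtain a relatively dense set of $s$ with $\nu(t+s)=\nu(t)$ for $t\in B$. For one such $s$, the set $B+s$ lies in one of the large balls above. So $\nu=n_\tau$ almost everywhere on $B$, and hence on $\mathbb R^d$. Local constancy gives the stated identity. Since $\nu\ge1$ on a tile, $n_\tau\ge1$.

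If $\Lambda$ is legal, then $\Lambda_i-\Lambda_i\subset L_0$, so $\Theta$ has one element. Any two tiles then have null overlap, so $n_\tau=1$. ∎

### Proof of Theorem 3

By Lemma 6.2, $w^\flat(x)=r_w(x^*)$ for all $x\in L$ outside $\bigcup_p\partial C_p$. By Lemma 2.1(a), the points where these two combs differ have density zero, uniformly over translates of $B_T$. So (6), (D3) and (D4) give the formula for $(\widehat\gamma_w)_{\rm pp}$.

Lemma 4.4 at $\alpha=0$ gives
$$\operatorname{dens}(\Lambda_i^\tau)=n_\tau\mu_i/\kappa.\tag{8}$$
The set $\Lambda^\tau_i$ lies in $\Gamma(W_i+\tau)$, which has density $\mu_i$. Hence $n_\tau\le\kappa$.

For fixed $i$ the sets $W_i+\tau$ are disjoint, so (7) gives
$$\beta(\Lambda_i)=\frac{\sum_\tau(n_\tau/\kappa)^2\mu_i}{\sum_\tau(n_\tau/\kappa)\mu_i}=\frac{\sum_\tau n_\tau^2}{\kappa\sum_\tau n_\tau}.$$
In the legal case this equals $1/\kappa$, by Lemma 6.2. ∎

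### Proof of Theorem 2

Sufficiency follows from (D2) and (D4).

Suppose that $w$ is pure point diffractive. By Theorem 4, $\Lambda$ is of Pisot type. By Theorem 4 and the preceding proof, $w(x)=r_w(x^*)$ on $L$ outside a set of density zero. The function $r_w$ is locally constant outside the compact null set $Z=\bigcup_{i,\tau}\partial(W_i+\tau)$.

Let $x\in L$ with $x^*\notin Z$. Lemma 6.1 gives a relatively dense set of $s\in L$ with
$$w(x+s)=w(x),\qquad r_w(x^*+s^*)=r_w(x^*).$$
A relatively dense set does not have density zero. Hence $w(x)=r_w(x^*)$ for *every* such $x$.

For a non-zero value $c$ of $w$, put
$$Y_c=\{h\notin Z:r_w(h)=c\}\ \cup\ \{x^*:w(x)=c\}.$$
By what we have just proved and the injectivity of the star map, $\Gamma(Y_c)=\{x:w(x)=c\}$. The set $Y_c$ is relatively compact. Outside $Z$ it coincides with $\{r_w=c\}$, so $\partial Y_c\subset Z$. The open set $Y_c\setminus Z$ is non-empty, because $\Gamma(Z)$ has density zero while $\Gamma(Y_c)$ is relatively dense. So $\Gamma(Y_c)$ is a regular model set. ∎

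### Proof of Theorem 1

Call $z\in L$ a *vacancy of type $(k,\tau)$* if $z^*\in\operatorname{int}(W_k+\tau)$ and $z\notin\Lambda_k$.

**Lemma 6.3.** *Each $f\in\Phi_{jk}$ maps vacancies of type $(k,\tau)$ to vacancies of type $(j,\tau)$. If there are no vacancies, then every $\Lambda_j$ is a regular model set in the canonical scheme.*

*Proof.* Let $z$ be a vacancy of type $(k,\tau)$. It lies in the same coset of $L_0$ as $\Lambda_k^\tau$. So $f(z)\in L$, and $f(z)^*$ lies in the interior of the piece $f^*(W_k+\tau)\subset W_j+\tau$.

Suppose that $f(z)\in\Lambda_j$. Its coset shows that $f(z)\in\Lambda^\tau_j$. Thus $f(z)=f'(y)$ with $f'\in\Phi_{jk'}$ and $y\in\Lambda^\tau_{k'}$. Since $z\notin\Lambda_k$, we have $f'\ne f$. The piece belonging to $f'$ is the closure of its interior, and it meets the interior of the piece belonging to $f$. Their overlap then has positive measure, contradicting Lemma 4.2(c).

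If there are no vacancies, then
$$\Gamma\Bigl(\bigcup_\tau\operatorname{int}(W_j+\tau)\Bigr)\subset\Lambda_j\subset\Gamma\Bigl(\bigcup_\tau(W_j+\tau)\Bigr).$$
The star map is injective, so $\Lambda_j^*\cup\bigcup_\tau\operatorname{int}(W_j+\tau)$ is a regular window for $\Lambda_j$. ∎

**1 ⇒ 5.** We have $\beta(\Lambda_i)=1$, so $\Lambda$ is of Pisot type by Theorem 4(a). By Theorem 3, $\beta(\Lambda_j)=1$ for every $j$. Apply Theorems 4(b) and 2.

**5 ⇒ 2.** The set $\Lambda$ has FLC. The occurrences of any finite cluster form a set $\Gamma(W)$ with $W$ relatively compact and $\mu(\partial W)=0$. So clusters have uniform frequencies, by (D4). Under these two conditions the hull is uniquely ergodic, and pure point diffraction of all colours implies pure point dynamical spectrum [LMS02, Theorems 2.7 and 3.2].

**2 ⇒ 1.** This is Dworkin's argument, which needs no FLC [BL]. The continuous function $\Lambda'\mapsto(1_{\Lambda'_i}*\varphi)(0)$ on the hull has spectral measure $|\widehat\varphi|^2\widehat\gamma_{1_{\Lambda_i}}$.

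**5 ⇒ 3 and 4.** Write $\Lambda_i=\Gamma(Y)$ with $Y$ a regular window. For $x\in L_0$,
$$\operatorname{dens}\bigl(\Lambda_i\triangle(\Lambda_i+Q^nx)\bigr)=\mu\bigl(Y\triangle(Y+Q_*^nx^*)\bigr)\to0.$$
The window of $\Lambda_i^\tau$ is the intersection of $Y$ with a coset of $H_0$. It has null boundary, and it has positive measure by (8). So it has non-empty interior.

**4 ⇒ 5.** Suppose that there is a vacancy of type $(k,\tau)$. By Lemma 6.3 and $S>0$, every piece of $W_i+\tau$, at every level, contains the star of a vacancy of type $(i,\tau)$.

Let $U$ be non-empty and open with $\Gamma(U)\subset\Lambda_i^\tau$. Then $U\subset W_i+\tau$, so $U$ contains a piece. Thus $\Gamma(U)$ contains a point outside $\Lambda_i$, a contradiction. So there are no vacancies, and Lemma 6.3 gives condition 5.

**3 ⇒ 5.** Suppose that $z$ is a vacancy of type $(k,\tau)$. Choose $y_0\in\Lambda^\tau_k$ and put $x=z-y_0\in L_0$. By Lemma 6.1, the set
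$$J=\{y\in\Lambda_k:\ y+x\text{ is a vacancy of type }(k,\tau)\}$$
is relatively dense. So its uniform lower density is some $c>0$.

For $y\in J$ and $u\in D^n_{ik}$, the points $Q^ny+u$ are distinct and lie in $\Lambda_i$. By Lemma 6.3, $Q^ny+u+Q^nx\notin\Lambda_i$. Hence
$$\operatorname{dens}\bigl(\Lambda_i\triangle(\Lambda_i+Q^nx)\bigr)\ \ge\ c\,q^{-n}(S^n)_{ik}\ \longrightarrow\ c\,\mu_ia_k/\kappa>0.$$
This contradicts condition 3. So there are no vacancies, and Lemma 6.3 applies. ∎

**Proof of Corollary 5.** By Theorems 4(a) and 3, $\beta(\Lambda_i)$ is $0$ or $1/\kappa$. If it exceeds $1/2$, it equals $1$. Apply Theorems 4(b) and 1. ∎

## 7. Sharpness

**The threshold $1/2$ is attained.** Let $t:\mathbb Z\to\mathbb Z/2$ be the Thue–Morse sequence defined by $t(-1)=t(0)=0$ and
$$t(4x+r)=t(x)+\epsilon_r,\qquad(\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_3)=(0,1,1,0).$$
Its two level sets form a legal substitution set. Here $L_0=\mathbb Z$, both tiles are $[0,1]$, and both windows equal $H=\mathbb Z_2$. So $\kappa=2$ and $\beta(\Lambda_i)=1/2$.

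**The group $L'$ must be replaced by $L_0$.** The set in [LMS, Example 3.12] is periodic and non-legal, with $Q=5$ and colour classes $2\mathbb Z+\{0,\frac12\}$ and $2\mathbb Z+\{1,\frac32\}$. The density condition fails for $x=\frac12\in L'$. It holds on $L_0=2\mathbb Z$.

**Without legality, neither a single coincidence nor $\beta>1/2$ suffices.** Colour $(x,y)\in\mathbb Z^2$ by $t(x)$ if $y$ is odd, and by $y/2\bmod2$ if $y$ is even. This colouring is repetitive. The images of the twelve maps
$$(x,y)\mapsto(4x+r,\ 3y+2\epsilon_r+4k),\qquad0\le r\le3,\quad 0\le k\le2,$$
partition $\mathbb Z^2$, and each map adds $\epsilon_r$ to the colour. So this is a primitive lattice substitution system, with $L_0=\mathbb Z\times4\mathbb Z$.

The class of colour $0$ contains all of $L_0$. Its Bragg part is the diffraction of the comb with weights $1,\frac12,0,\frac12$ on the rows $y\equiv0,1,2,3\pmod4$. Its Bragg fraction is therefore $(3/8)/(1/2)=3/4$.

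**Repetitivity cannot be dropped from Theorems 1 and 2.** Let $\Lambda_1=\{0,2,4,\dots\}\cup\{-1,-3,\dots\}$ and $\Lambda_2=\mathbb Z\setminus\Lambda_1$. Then (1) holds with $Q=3$, $D_{11}=D_{22}=\{0,2\}$ and $D_{12}=D_{21}=\{1\}$.

The set $\Lambda_1$ has the same autocorrelation as $2\mathbb Z$. It has no uniform coefficient at $\alpha=\frac12$, so by (D4) it is not a regular model set in any scheme.

**Primitivity cannot be dropped.** Let $\theta$ be an irrational number with decimal expansion $0.1t_2t_3\ldots$, where all $t_k\in\{4,5\}$. Put
$$\Lambda_1=\mathbb Z,\qquad\Lambda_2=\bigcup_{n\ge1}10^n(\mathbb Z+\theta)=10\Lambda_2\sqcup(10\Lambda_1+10\theta).$$
Then (1) holds with $Q=10$ and a triangular matrix $S$.

For $n\ge1$ we have $\|10^n\theta\|>0.4$ and $\|10^n\theta-\theta\|>\frac14$. So $\Lambda$ is Delone. The points in layers $n>N$ are $10^N$-separated and lie at distance at least $0.4\cdot10^N$ from $10^N\mathbb Z$. Hence $\Lambda$ is repetitive, and $\Lambda_2$ is a limit in density of periodic sets. In particular, $\Lambda_2$ is pure point diffractive.

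However, the differences $(10^n-10)\theta$ are distinct modulo $10$. So $\Lambda_2$ does not have FLC and is not a model set.
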